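\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\knapsack}{\textsc{Knapsack}}
\newcommand{\subsum}{\textsc{Subset Sum}}
\newcommand{\xc}{\textsc{Exact Cover by 3-Sets}}
\newcommand{\assumption}{\mbox{$\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lad}{\mathcal{L}}

\newcommand{\problemdef}[3]{%
  \begin{center}
  \fbox{\parbox{.93\textwidth}{#1\\[3pt]
  \textbf{Input:} #2\\[2pt]
  \textbf{Task:} #3}}
  \end{center}}

\title{\bfseries No Polynomial Kernels for Knapsack, by Halving}
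\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Heeger, Hermelin, Mnich, and Shabtay: assuming \assumption, the \knapsack\ problem has no polynomial kernel for the number $w_\#$ of different item weights, and none for the number $p_\#$ of different item profits. The original proof selects one of $t$ input instances by means of three interlocking families of items, one of which evaluates a quadratic polynomial in the bits of the selected index. We instead halve the number of instances $\lg t$ times, paying two new weights each time. A single gadget both encodes the instances and selects among them, and no quadratic term has to be evaluated.
\end{abstract}

\section{Introduction}

This paper revisits the kernelization lower bound for \knapsack\ with few different weights or few different profits, which is due to Heeger, Hermelin, Mnich, and Shabtay~\cite{HHMS24}. We show that it follows from one small gadget, used repeatedly. We first recall the problem and the relevant earlier work, then state the result and compare the two proofs.

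\paragraph{The Knapsack problem.}
Numbers are encoded in binary, $\mathbb{N}$ contains $0$, and $f(\Sol)$ abbreviates $\sum_{x\in\Sol}f(x)$.

\problemdef{\knapsack}
{Items $\X$ with weights $w\colon\X\to\mathbb{N}$ and profits $p\colon\X\to\mathbb{N}$, an integer capacity~$W$, and an integer target~$P$.}
{Decide whether there is a \emph{solution}, that is, a set $\Sol\subseteq\X$ with $w(\Sol)\le W$ and $p(\Sol)\ge P$.}

\noindent The problem is NP-hard already when $w=p$ and $W=P$, in which case it is called \subsum~\cite{Karp72}.

\paragraph{Parameters {\boldmath$w_\#$} and {\boldmath$p_\#$}.}
We write $w_\#$ and $p_\#$ for the number of values taken by $w$ and by $p$. Parameters of this kind were proposed by Fellows, Gaspers, and Rosamond~\cite{FGR12}. Etscheid, Kratsch, Mnich, and R\"oglin~\cite{EKMR17} showed that \knapsack\ is fixed-parameter tractable with respect to~$w_\#$.

\paragraph{Kernelization.}
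For a fixed-parameter tractable problem, one next asks how far its instances can be shrunk in polynomial time.

\begin{definition}
A \emph{polynomial kernel} for a parameterized problem is a polynomial-time algorithm that turns each instance with parameter $k$ into an instance of the same problem that has the same answer, and whose size and parameter are $k^{O(1)}$.
\end{definition}

Etscheid et al.~\cite{EKMR17} obtained a polynomial kernel for \subsum\ with respect to~$w_\#$, but only an exponential one for \knapsack. Heeger et al.~\cite{HHMS24} explained this gap by ruling out polynomial kernels for each of $w_\#$ and $p_\#$. (They also gave a polynomial kernel for $w_\#+p_\#$, which we do not revisit.) Theirs is the only proof of the lower bound that we know of, and it takes a long and delicate construction.

\subsection{Our results}

We give a new proof of the main theorem of~\cite{HHMS24}.

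\begin{theorem}
\label{thm:main}
If \assumption, then \knapsack\ parameterized by $w_\#$ has no polynomial kernel, and neither does \knapsack\ parameterized by $p_\#$.
\end{theorem}

\noindent We use only two outside facts: the NP-hardness of \xc, and the general theorem that compositions exclude polynomial kernels (Theorem~\ref{thm:framework}). From $t$ instances over a universe of size $n$, our composition produces at most $2\binom n3+2\lceil\lg t\rceil$ different weights, where the one in~\cite{HHMS24} produces $O(n^3+\lg^2t)$.

\subsection{Technical overview}

The task is to express the OR of $t$ instances of an NP-hard problem as one \knapsack\ instance with few different weights. Heeger et al.\ begin with Karp's encoding of triples as numbers~\cite{Karp72}, so that all instances draw on the same $O(n^3)$ weights. They add a large constant to the weights, which limits how many items fit, and they grade the profits by instance. A good packing then takes entire instances in order of profit, followed by part of one further instance~$i$. We borrow all of these ideas.

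The difficulty is that the instances packed in their entirety contribute a profit that is quadratic in~$i$, whereas \knapsack\ has only one target. In~\cite{HHMS24} this is resolved by index items, which spell out the bits of $i$ in the spirit of Dom, Lokshtanov, and Saurabh~\cite{DLS14}, together with quadratization items, which multiply pairs of these bits to cancel the quadratic term. Further arguments make the three kinds of items agree, and a restricted source problem is needed so that the term has a closed form.

We never cancel this term. We keep a list of \knapsack\ instances, each with a target of its own, and we alternate between two operations.
\begin{itemize}
\item An item whose profit varies along the list is replaced by items whose profits do not vary. This costs two weights, and it changes the capacities and targets.
\item When no profit varies, neighbors in the list differ only in capacity and target. We merge them in pairs, using one new item whose weight and profit are these two differences. The profit of this item varies, so we return to the first operation.
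\end{itemize}
The merge works for any nondecreasing sequence of targets. Whatever the first operation adds to the targets is therefore just handed on to a list of half the length, and after $\lg t$ rounds one instance remains. As in~\cite{HHMS24}, the claim for $p_\#$ comes from the symmetry between weights and profits used by Polak, Rohwedder, and W\k{e}grzycki~\cite[Section~4]{PRW21}; we include the short argument.

\section{Preliminaries}

We use the lower bound framework of Bodlaender, Downey, Fellows, and Hermelin~\cite{BDFH09} and Fortnow and Santhanam~\cite{FS11}, in the form of the OR-cross-compositions of Bodlaender, Jansen, and Kratsch~\cite{BJK14}. An equivalence relation on strings is \emph{polynomial} if it is decidable in polynomial time and splits the strings of length at most $s$ into $s^{O(1)}$ classes.

\begin{definition}
\label{def:composition}
A \emph{composition} from a problem $\Pi_1$ into a parameterized problem $\Pi_2$ consists of a polynomial equivalence relation and a polynomial-time algorithm. Given $t$ instances of $\Pi_1$ from one class, each of length at most $s$, the algorithm outputs an instance of $\Pi_2$ that
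\begin{itemize}
\item is a ``yes''-instance exactly when at least one of the inputs is, and
\item has parameter at most $(s+\lg t)^{O(1)}$.
\end{itemize}
\end{definition}

\begin{theorem}[\cite{BJK14}]
\label{thm:framework}
Assume \assumption. If there is a composition from an NP-hard problem into $\Pi_2$, then $\Pi_2$ has no polynomial kernel.
\end{theorem}

\noindent A recent preprint of Fomin and Golovach~\cite[Theorem~3]{FG26} reaches the same conclusion from the weaker assumption $\mathrm{NP}\ne\mathrm{coNP}$. This carries over to Theorem~\ref{thm:main}, by our composition or by that of~\cite{HHMS24}, but we do not rely on it.

\section{No Polynomial Kernel for Parameters \texorpdfstring{{\boldmath$w_\#$} and {\boldmath$p_\#$}}{w\# and p\#}}

The proof has four parts. We first translate the input instances into a list of \knapsack\ instances. The next two parts describe the two operations on such lists, and the last part puts them together. All our lists have the following form.

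\begin{definition}
A \emph{bundle} of length $t$ is a list of \knapsack\ instances $K_i=(\X,w,p_i,W_i,P_i)$, for $0\le i<t$, with common items $\X$ and common weights $w$, such that
\begin{itemize}
\item $W_i=W_0+i\Delta$ for some $W_0,\Delta\in\mathbb{N}$, and
\item $0\le P_0\le P_1\le\dots\le P_{t-1}$.
\end{itemize}
An item $x$ is \emph{uniform} if $p_i(x)$ does not depend on $i$, and then we write $p(x)$ for its profit. The bundle is \emph{solvable} if some $K_i$ has a solution.
\end{definition}

\subsection{Exact Cover by 3-Sets}

We compose from the following NP-hard problem~\cite{Karp72,GJ79}.

\problemdef{\xc}
{An explicitly listed universe $\{1,\dots,n\}$, with $n\ge3$, and a family $\T$ of triples (3-element subsets of the universe).}
{Decide whether some subfamily of $\T$ partitions the universe.}

\begin{lemma}
\label{lem:start}
From instances $\T_0,\dots,\T_{t-1}$ of \xc\ over $\{1,\dots,n\}$, one can compute in polynomial time a bundle of length $t$ with $\binom n3$ items that is solvable if and only if some $\T_i$ is a ``yes''-instance.
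\end{lemma}

\begin{proof}
The items are all triples $T$ of the universe. Let $w(T)=\sum_{e\in T}n^{2e}$, and let $p_i(T)$ be $w(T)$ if $T\in\T_i$ and $0$ otherwise. Set all capacities and targets to $B=\sum_{e=1}^n n^{2e}$.

Since $p_i(\Sol)\le w(\Sol)$, with equality exactly when $\Sol\subseteq\T_i$, a set $\Sol$ solves $K_i$ if and only if $\Sol\subseteq\T_i$ and $w(\Sol)=B$. Each element lies in fewer than $n^2$ triples, so adding weights in base $n^2$ causes no carries. Hence $w(\Sol)=B$ if and only if each element lies in exactly one triple of~$\Sol$.
\end{proof}

\subsection{Encoding Gadget}

Let $x$ be an item of a bundle $K_0,\dots,K_{t-1}$. Our only gadget stores the $t$ profits of $x$ in uniform items of at most two different weights. Let $M$ exceed the sum of all numbers in the bundle by one:
\[
M=1+\sum_{i=0}^{t-1}\bigl(w(\X)+p_i(\X)+W_i+P_i\bigr).
\]
The \emph{ladder} of $x$ consists of two uniform items $u_j,v_j$ for each $j\in\{0,\dots,t-1\}$, where
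\begin{itemize}
\item $w(u_j)=M$ and $p(u_j)=(t-j)M$,
\item $w(v_j)=M+w(x)$ and $p(v_j)=(t-j)M+p_j(x)$.
\end{itemize}
In instance $i$, leaving out $x$ and packing $x$ will be represented by the sets
\[
\U_i=\{u_j,v_j: j<i\}\cup\{u_i\}
\qquad\text{and}\qquad
\V_i=\{u_j,v_j: j<i\}\cup\{v_i\},
\]
respectively. To \emph{replace $x$ by its ladder}, we turn each $K_i$ into an instance $K_i'$ by deleting $x$, adding all $2t$ ladder items, and setting
\[
W_i'=W_i+w(\U_i)
\qquad\text{and}\qquad
P_i'=P_i+p(\U_i).
\]
The result is again a bundle, because $w(\U_i)=M+i(2M+w(x))$ and $p(\U_i)$ increases with~$i$.

\begin{lemma}
\label{lem:ladder}
$K_i'$ has a solution if and only if $K_i$ has one.
\end{lemma}

\begin{proof}
We have $w(\V_i)=w(\U_i)+w(x)$ and $p(\V_i)=p(\U_i)+p_i(x)$. So for every $\Sol\subseteq\X\setminus\{x\}$,
\begin{align*}
\Sol\cup\U_i\text{ solves }K_i' &\iff \Sol\text{ solves }K_i,\\
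\Sol\cup\V_i\text{ solves }K_i' &\iff \Sol\cup\{x\}\text{ solves }K_i.
\end{align*}
It remains to show that the set $\Lad$ of ladder items in any solution of $K_i'$ is $\U_i$ or $\V_i$.

Each ladder item weighs at least $M$, and $W_i'=(2i+1)M+i\cdot w(x)+W_i<(2i+2)M$. Therefore $|\Lad|\le 2i+1$.

Give $u_j$ and $v_j$ the \emph{rank} $r(u_j)=r(v_j)=t-j$. As the solution reaches its target,
\[
r(\U_i)\cdot M\;\le\;P_i'\;\le\;r(\Lad)\cdot M+\sum_{j=0}^{t-1}p_j(x)+p_i(\X\setminus\{x\})\;<\;(r(\Lad)+1)\cdot M .
\]
Therefore $r(\Lad)\ge r(\U_i)$. But the ranks are $t,t,t-1,t-1,\dots,1,1$, so among all sets of at most $2i+1$ ladder items, exactly $\U_i$ and $\V_i$ have the largest total rank. Thus $\Lad$ is one of them.
\end{proof}

\subsection{Instance Selection}

Now let $K_0,\dots,K_{t-1}$ be a bundle of even length in which every item is uniform. To \emph{halve} it, we let $K_i'$, for $0\le i<t/2$, be the instance $K_{2i+1}$ with one additional item $z$, where
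\[
w(z)=\Delta=W_{2i+1}-W_{2i}
\qquad\text{and}\qquad
p_i'(z)=P_{2i+1}-P_{2i}\ge0 .
\]
The weight of $z$ does not depend on $i$, the capacities grow in steps of $2\Delta$, and the targets are still nondecreasing. So we obtain a bundle of length $t/2$, in which all items except possibly $z$ are uniform.

\begin{lemma}
\label{lem:halve}
$K_i'$ has a solution if and only if $K_{2i}$ or $K_{2i+1}$ has one.
\end{lemma}

\begin{proof}
Let $\Sol\subseteq\X$. Then $\Sol$ solves $K_i'$ if and only if it solves $K_{2i+1}$. Packing $z$ leaves capacity $W_{2i}$ and target $P_{2i}$, and all other items are uniform, so $\Sol\cup\{z\}$ solves $K_i'$ if and only if $\Sol$ solves~$K_{2i}$.
\end{proof}

\subsection{Correctness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:framework}, it suffices to give a composition from \xc\ for each of the two parameters. Call two instances equivalent if they have the same $n$. Malformed strings form one further class, on which we output a fixed ``no''-instance. Given $\T_0,\dots,\T_{t-1}$, repeat instances until $t\ge2$ is a power of two, and proceed as follows.
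\begin{enumerate}
\item Build the bundle of Lemma~\ref{lem:start}, and replace its $\binom n3$ items by ladders, one after another.
\item While the bundle has length greater than one, halve it and replace the new item $z$ by its ladder.
\end{enumerate}
Each ladder is built for the bundle at hand, with its current length and its current value of $M$. Before every halving, all items are ladder items and hence uniform, as required.

By Lemmas~\ref{lem:start}, \ref{lem:ladder}, and~\ref{lem:halve}, the one remaining instance $(\X,w,p,W,P)$ has a solution if and only if some $\T_i$ is a ``yes''-instance. Its items form $m=\binom n3+\lg t$ ladders, so
\[
w_\#\le 2m=2\binom n3+2\lg t .
\]

For the running time, note that there are at most $2m$ operations and never more than $2tm$ items, so we only need to bound $M$. Initially $\lg M=O(n\lg n+\lg t)$. Halving at most doubles~$M$. A ladder adds to each instance $4t$ numbers that are at most $2tM$ each, and it raises $W_i+P_i$ by at most their sum, so it multiplies $M$ by $O(t^3)$. All numbers therefore have $O(n\lg n+m\lg t)$ bits, and we have a composition for~$w_\#$.

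For $p_\#$, we pass to complements. A set $\Sol$ solves the instance above if and only if
\[
p(\X\setminus\Sol)\le p(\X)-P
\qquad\text{and}\qquad
w(\X\setminus\Sol)\ge w(\X)-W .
\]
So the instance with weights $p$, profits $w$, capacity $p(\X)-P$, and target $w(\X)-W$ has the same answer, and it has at most $2m$ different profits. Outputting it instead gives a composition for~$p_\#$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDFH09}
H.~L. Bodlaender, R.~G. Downey, M.~R. Fellows, and D.~Hermelin.
On problems without polynomial kernels.
\emph{Journal of Computer and System Sciences}, 75(8):423--434, 2009.

\bibitem{BJK14}
H.~L. Bodlaender, B.~M.~P. Jansen, and S.~Kratsch.
Kernelization lower bounds by cross-composition.
\emph{SIAM Journal on Discrete Mathematics}, 28(1):277--305, 2014.
See Definitions 8 and 9 and Corollary 2 of arXiv:1206.5941.

\bibitem{DLS14}
M.~Dom, D.~Lokshtanov, and S.~Saurabh.
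Kernelization lower bounds through colors and IDs.
\emph{ACM Transactions on Algorithms}, 11(2), Article 13, 2014.

\bibitem{EKMR17}
M.~Etscheid, S.~Kratsch, M.~Mnich, and H.~R\"oglin.
Polynomial kernels for weighted problems.
\emph{Journal of Computer and System Sciences}, 84:1--10, 2017.

\bibitem{FGR12}
M.~R. Fellows, S.~Gaspers, and F.~A. Rosamond.
Parameterizing by the number of numbers.
\emph{Theory of Computing Systems}, 50(4):675--693, 2012.

\bibitem{FG26}
F.~V. Fomin and P.~A. Golovach.
Kernelization lower bounds under $\mathrm{NP}\ne\mathrm{coNP}$.
arXiv:2612.25558, 2026.

\bibitem{FS11}
L.~Fortnow and R.~Santhanam.
Infeasibility of instance compression and succinct PCPs for NP.
\emph{Journal of Computer and System Sciences}, 77(1):91--106, 2011.

\bibitem{GJ79}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W.~H. Freeman, 1979.

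\bibitem{HHMS24}
K.~Heeger, D.~Hermelin, M.~Mnich, and D.~Shabtay.
No polynomial kernels for Knapsack.
In \emph{Proceedings of ICALP 2024}, LIPIcs 297, Article 83, 2024. arXiv:2308.12593.

\bibitem{Karp72}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum Press, 1972.

\bibitem{PRW21}
A.~Polak, L.~Rohwedder, and K.~W\k{e}grzycki.
Knapsack and Subset Sum with small items.
In \emph{Proceedings of ICALP 2021}. arXiv:2105.04035.

\end{thebibliography}

\end{document}
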